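\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sz}{\mathbb{S}^2}
\newcommand{\sd}{\mathbb{S}^3}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cmc}{\textsc{cmc}~}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ia}{{\rm({\it i\/}\rm)}}
\newcommand{\ii}{{\rm({\it ii\/}\rm)}}
\newcommand{\iii}{{\rm({\it iii\/}\rm)}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Triunduloids of positive genus]{Moduli Spaces of Triunduloids of
Positive Genus Have Infinitely Many Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The moduli space of almost embedded constant mean curvature surfaces with
  three ends and genus zero is known to be a ball. We prove that for every
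  positive genus it has infinitely many connected components. No symmetry is
  imposed. The components are separated by numbers of bubbles, which we read
  off from a spherical metric on one half of the surface.
\end{abstract}

\maketitle

This paper concerns the global topology of the moduli space $\M_{g,k}$. Its
points are the complete connected surfaces in~$\R^3$ of constant mean
curvature (\textsc{cmc}) equal to~$1$, with genus~$g$ and $k$~labeled ends,
taken up to rigid motion. As usual, the surfaces are required to be
\emph{almost} (or \emph{Alexandrov}) \emph{embedded}: they bound a properly
immersed three-manifold on their mean convex side. Locally $\M_{g,k}$ is a real
analytic variety~\cite{kmp}.

For $k\le2$ there are only the sphere and the Delaunay unduloids, and in general
every end is asymptotic to an unduloid~\cite{kks}. The first interesting case is
therefore that of the \emph{triunduloids}, $k=3$. Kapouleas~\cite{kap}
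constructed examples of every genus. In genus zero, Gro\ss e-Brauckmann and
Kusner~\cite{gk} studied the isosceles triunduloids, and with Sullivan they
proved that $\M_{0,3}$ is an open ball~\cite{gks1}. That classification extends
to genus zero surfaces with any number of coplanar ends~\cite{gks2,gkkrs}. For
general $g$ and $k$, the map to the moduli space of Riemann surfaces has been used
to study the topology of $\M_{g,k}$~\cite{kus,mpp}, and Kusner asked whether
$\M_{g,k}$ is connected~\cite[Section~4]{kus}.

One might expect Kapouleas' examples to fall into many components, since each has
a definite number of bubbles along each edge of a graph. However, a phenomenon
found in~\cite{gk} works against this: bubbles can be created or deleted by
a deformation through surfaces with large necks. The same paper shows that bubble
numbers do separate the doubly periodic surfaces with rectangular symmetry, and it
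suggests that such a separation occurs only when enough symmetry is imposed.

Our main result is that $\M_{g,3}$ has infinitely many connected components for
every $g\ge1$ (Theorems~\ref{thone} and~\ref{thfan}). Thus the moduli space of
triunduloids is connected exactly in genus zero, and in every other genus its
topology is of infinite type. To our knowledge it was not known whether
$\M_{1,3}$ is connected. The components we find have a simple rigidity property.
Their surfaces meet the mirror plane in $g$ closed curves, and the length of each
curve, however large, varies by less than $3\pi$ over the entire component.

The reason is the following. A bubble can leave a long edge at a trivalent
junction only when the edge makes an angle of at least $\pi/2$ with its neighbor.
The angles of a closed loop are determined by the lengths of its edges, and these
grow with the necksizes. On the other hand, an acute angle limits the necksizes of
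the two edges which form it. For a nearly equilateral triangle this limit
narrowly prevents any angle from becoming a right angle. In higher genus we
use two very acute angles to keep all necks small.

To prove this we must follow a whole component, including the parts where some
necks shrink to zero at rates we do not know. We work with the spherical metric
of~\cite{gks1,gks2}, in which a bubble is a slit sphere. The main technical step
is an estimate for the directions of the edges which is uniform in all necksizes
(Lemmas~\ref{legirdle} and~\ref{leosc}).

We rely on the mirror plane which every triunduloid has. In particular we do
not settle the suggestion of~\cite{gk} that $\M_{0,k}$ may be connected for
all~$k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Unduloids and balancing}

The \emph{necksize} $n\in(0,\pi]$ of an unduloid is the length of its shortest
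closed geodesic. Its meridian is the path of a focus of a rolling ellipse with
major axis~$1$ and eccentricity $1-n/\pi$. One period of the meridian has
length~$\pi$, and it advances along the axis by the perimeter of the ellipse,
\[
  T(n)=\tfrac12\int_0^{2\pi}\sqrt{1-(1-n/\pi)^2\sin^2t}\;dt .
\]
We need the elementary estimates
\begin{equation}\label{eqT}
  2\le T(n)\le\pi\sqrt{1-\tfrac12(1-n/\pi)^2},\qquad
  T(n)=2+O(n\log\tfrac1n)\ \text{ as }n\to0 .
\end{equation}
Each end of a surface in $\M_{g,k}$ converges smoothly to an unduloid, and so has
a necksize~$n$ and an axis. Its \emph{force} is the vector of length
$F(n)=n(2\pi-n)$ pointing out along the axis. The forces of all ends add up to
zero~\cite{kks}.

\subsection{Reflection symmetry}

By the Alexandrov reflection argument of~\cite{kks} (see also
\cite[Section~2]{gk}), a triunduloid~$M$ of any genus has a mirror plane which
contains its three axes. We take this plane to be $\{z=0\}$. It divides $M$ into
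two halves. On the interior of the upper half~$M^+$, both $z$ and the vertical
component~$\nu$ of the outer normal are positive. Both vanish on the components
of~$\partial M^+$, which we call the \emph{mirror curves}. Everything in this
section and the next also applies to an unduloid with axis in the mirror plane.

We have $\Delta z=-2\nu$ and $\Delta\nu=-|A|^2\nu$, with $|A|^2\ge2$. So $\nu-z$
is bounded and superharmonic with zero boundary values. Since $M$ is conformally a
punctured compact surface, we obtain the classical height estimate
(compare~\cite{ser})
\begin{equation}\label{eqheight}
  \nu\ge z .
\end{equation}

We orient $M^+$ by the upward normal, and each mirror curve so that $M^+$ is on
its left. We write $ds$ for the Euclidean line element and $\psi$ for the angle of
the tangent of a mirror curve. Its curvature is $\kappa=d\psi/ds$.

\subsection{The spherical metric}

Identify $\R^3$ with the imaginary quaternions, let $f$ be the immersion, and let
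$J$ be the rotation by a right angle in its tangent planes. On the universal cover
of~$M^+$, Lawson's conjugate cousin~\cite{law} is a solution $\tilde f$ of
$d\tilde f=\tilde f\,df\circ J$ with values in~$\sd$. Following~\cite{gks1} we
consider its Hopf projection $\Pi=\tilde f\,\mathbf k\,\tilde f^{-1}$ to~$\sz$.
Differentiation shows that $\Pi$ induces the metric
\[
  h=4\,(dz^2+\nu^2ds^2).
\]
Hence $h$ has curvature~$1$ on the interior of~$M^+$, and $\Pi$ is its developing
map. From now on lengths, angles and gradients refer to~$h$, unless we call them
Euclidean.

At Euclidean distance $t$ from a mirror curve we have $z=t+O(t^3)$ and
$\nu=(2-\kappa)t+O(t^2)$, where $2-\kappa\ge1$ by~\eqref{eqheight}. Thus the curve
collapses to a single point in the completion of~$h$, which we call a
\emph{vertex}. The geodesic polar coordinates $(r,\phi)$ about the vertex are
smooth local coordinates of $M^+$ up to and including the curve, and along the
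curve
\begin{equation}\label{eqphi}
  d\phi=(2-\kappa)\,ds=2\,ds-d\psi .
\end{equation}
The \emph{angle} of an arc of a mirror curve is the integral of $d\phi$ over it.

We call $u=2z$ the \emph{height function}. It satisfies $|\nabla u|^2=1-\nu^2$.
Put $W=(1-|\nabla u|^2)^{-1/2}=1/\nu$, and consider the one-form
\[
  \omega=W*du .
\]
In a frame adapted to $\nabla z$ one sees that $\omega$ is twice the Euclidean
Hodge dual of~$dz$. So $\omega$ is smooth on all of~$M^+$, it satisfies
$|\omega|\le2\,ds$, and it equals $-2\,ds$ along the mirror curves. The equation
$\Delta z=-2\nu$ says that $-d\omega$ is the area form of~$h$, that is,
\begin{equation}\label{eqpde}
  \operatorname{div}(W\nabla u)=-1 .
\end{equation}
This is the equation for spacelike graphs of constant mean curvature~\cite{bs},
and its appearance here is an instance of Calabi's duality (see~\cite{lee}). The
unit sphere gives the solution $u=2\sin(r/2)$. Finally, \eqref{eqheight} implies
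\begin{equation}\label{eqds}
  W\le\frac2u\qquad\text{and}\qquad ds^2\le\frac{h-du^2}{u^2}.
\end{equation}

\subsection{Bridges and slit spheres}

At each point of a mirror curve there starts a geodesic $\{\phi=\text{const}\}$.
We call it a \emph{ray}, and the point its \emph{foot}. A \emph{bridge} is a ray
which reaches a mirror curve after a length less than~$\pi$.

As in~\cite{gks1,gks2}, a \emph{slit sphere} is $\sz$ cut open along a geodesic
segment of length $d\le\pi$. We call the rest of the great circle through the
segment its \emph{girdle}. A \emph{chain} consists of congruent slit spheres,
glued in a row along their slits so that there are just two vertices. A girdle in
a chain has \emph{depth} at least~$N$ if there are $N$ further slit spheres on
each side of its own.

\begin{lemma}\label{lebigon}
  Let $R\subset M^+$ be a compact disk bounded by two mirror arcs and by two
  geodesics joining them. Suppose both geodesics develop onto the same segment~$I$
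  of length at most~$\pi$, as is the case for two bridges. Then $R$ is a chain,
  and each slit sphere contributes the angle $2\pi$ to each mirror arc.
\end{lemma}
\begin{proof}
  The mirror arcs have angles $2\pi a$ and $2\pi b$ with integers $a,b\ge1$. Over
  $\sz-I$ the map $\Pi|_R$ is a covering, say with $N$ sheets. The Gauss--Bonnet
  formula gives $4\pi N=2\pi(a+b)$. Counting preimages near the endpoints of~$I$
  gives $a,b\le N$. So $a=b=N$, and no interior point of $R$ maps to an endpoint
  of~$I$. The $N-1$ interior rays from the first arc in the direction of~$I$
  therefore end on the second arc. They divide $R$ into $N$ pieces with one sheet
  each.
\end{proof}

On an unduloid of necksize~$n$, the upper half of a neck circle is a geodesic of
length~$n$. By~\eqref{eqphi} each period has angle $2\pi$. So the upper half of
the unduloid is a doubly infinite chain with slits of length~$n$. The girdles are
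the bulge semicircles.

\subsection{Continuity of families and ends}\label{sscont}

We give $\M_{g,3}$ its usual topology~\cite{kmp}. If $M_l\to M$, then after rigid
motions the $M_l$ converge smoothly to~$M$ on compact sets, and outside a fixed
large compact part each $M_l$ consists of three annular ends. The mirror planes
converge as well.

\begin{lemma}\label{lepersist}
  Suppose upper halves $M_l^+$ converge smoothly on compact sets to~$M^+$.\\
  \ia\ Every bridge of $M^+$ is a limit of bridges of~$M_l^+$.\\
  \ii\ If a ray of $M^+$ remains in the interior up to and including length~$t$,
  then so do the rays of $M_l^+$ with nearby feet, for large~$l$.
\end{lemma}
\begin{proof}
  Near the given geodesic the developing maps converge smoothly, and so do the
  polar coordinates near its feet. This gives~\ii. For~\ia, lift the segment
  between the two developed vertices of~$M_l^+$. Near its endpoints use the polar
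  coordinates, and elsewhere use that $\Pi$ is a local diffeomorphism.
\end{proof}

We apply this to translates of an end of necksize~$n$, which converge to an
unduloid. The two mirror curves of the end develop to points at distance~$n$, and
a segment between these points has lifts across the end arbitrarily far out. (If
$n=\pi$, fix one semicircle and lift it in the same way.) By
Lemma~\ref{lebigon}, \emph{each end is eventually a chain with slits of
length~$n$}. It follows that the vertices are the only points added in the
completion of~$h$. In particular, a ray can be continued as long as it does not
reach a mirror curve.

\subsection{Triunduloids of genus zero}

We use the following part of the classification of Gro\ss e-Brauckmann, Kusner
and Sullivan~\cite{gks1,gks2}; see also \cite[Section~2]{gkkrs}.

\begin{theorem}\label{thgks}
  Every spherical metric on the open disk with exactly three completion boundary
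  points is the metric~$h$ of a triunduloid of genus zero.
\end{theorem}

After reflecting the triunduloid in a vertical plane, if necessary, the isometry
preserves orientation. The next lemma shows how an acute angle limits the
necksizes.

\begin{lemma}\label{leangle}
  Let a triunduloid of genus zero have necksizes $d,d',n$, and let $\alpha$ be the
  Euclidean angle between the forces of the first two ends. Then
  \begin{equation}\label{eqcos}
    \cos\alpha\le1-\frac d\pi .
  \end{equation}
  Moreover, if $\alpha\le\pi/2$ then
  \begin{equation}\label{eqacute}
    F(n)^2\ge F(d)^2+F(d')^2 .
  \end{equation}
\end{lemma}
\begin{proof}
  The necksizes are the distances between three points of~$\sz$. Therefore
  $n\le d+d'$ and $n\le2\pi-d-d'$, so that
  \[
    F(n)\le F(d+d')=F(d)+d'(2\pi-2d-d').
  \]
  Balancing gives $F(n)^2=F(d)^2+F(d')^2+2F(d)F(d')\cos\alpha$. This
  proves~\eqref{eqacute}, and also $F(n)\ge F(d)+F(d')\cos\alpha$. Hence
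  $\cos\alpha\le1-2d/(2\pi-d')\le1-d/\pi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The height function}

In this section we estimate $u$ and~$\omega$ in terms of the spherical geometry
alone. The constants do not depend on the surface.

\subsection{Limits}

\begin{lemma}\label{lelimit}
  Let $u_l$ be the height functions on domains $D_l\subset M_l^+$.\\
  \ia\ Suppose $D_l$ is isometric to the complement in~$\sz$ of a segment or a
  convex polygon, whose corners are vertices of~$M_l^+$, and that these sets shrink
  to a point~$p$. Then $u_l\to2\sin(r/2)$, where $r$ is the distance from~$p$.\\
  \ii\ Suppose $D_l$ is a chain of $2l+1$ slit spheres, centered at the middle one,
  and that the slit lengths tend to $d\in(0,\pi]$. Then $u_l$ converges to the
  height function of the unduloid with necksize~$d$.\\
  The convergence is smooth on compact sets away from the vertices.
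\end{lemma}
\begin{proof}
  On a round disk of radius~$\rho$ the function $2\cos(t/2)-2\cos(\rho/2)$ of the
  distance~$t$ from the center solves~\eqref{eqpde} with zero boundary values. By
  comparison, the $u_l$ have a positive lower bound on compact sets away from the
  vertices. By~\eqref{eqds} equation~\eqref{eqpde} is uniformly elliptic there, and
  interior estimates~\cite{gt} give a smoothly convergent subsequence.

  The limit lives on $\sz-\{p\}$ in case~\ia, and on the doubly infinite chain in
  case~\ii. It is a positive solution of~\eqref{eqpde} with $W\le2/u$, and it is at
  most the distance to the vertices. The set of such solutions is compact, by the
  argument just given. We claim it has only one element.

  Suppose $u,u'$ are two elements with $\sup(u-u')>0$. A maximizing sequence stays
  away from the vertices. In case~\ia\ the supremum is therefore attained. In
  case~\ii\ it is attained after we shift $u$ and~$u'$ along the chain and pass to
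  a limit. By the strong maximum principle $u-u'$ is then a positive constant,
  which is impossible near a vertex.
\end{proof}

In both cases the limit satisfies $u/r\to1$ at each vertex, uniformly in~$\phi$.

\subsection{Short rays}

Lemma~\ref{lelimit} says nothing near the mirror curves, where \eqref{eqpde}
degenerates. A barrier shows that little can happen there, provided the vertex is
the apex of a sector wider than~$\pi$.

\begin{lemma}\label{leray}
  Given $\lambda\in[\frac12,1)$ and $\epsilon>0$, there are $\mu_0,r_0>0$ with the
  following property. Suppose the interior of $M^+$ contains a sector
  $\{0<r<r_1,\ |\phi|<\pi/2\lambda\}$ about a vertex, where $r_1\le r_0$, and that
  $u\ge(1-\mu_0)\sin r_1$ on its outer arc. Then the central ray
  $\{0<r<r_1,\ \phi=0\}$ has Euclidean length less than~$\epsilon$.
\end{lemma}
\begin{proof}
  Set $c=(1-\lambda^2)/2$ and $\gamma=c/8$. We take $\mu_0$ small and
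  $r_0^2\le c\mu_0/2$, and define
  \[
    \mu=\mu_0\,(r/r_1)^\gamma,\qquad \xi=(1-\mu)\sin r,\qquad
    G=\cos\lambda\phi,\qquad v=\xi\,G .
  \]
  Then $r^2\le c\mu/2$ and $0\le\xi'\le1-\mu$. In the orthonormal polar frame the
  first derivatives of~$v$ are $v_1=\xi'G$ and $v_2=(1-\mu)G'$, so that
  $|\nabla v|\le1-\mu$. The second derivatives are
  \begin{gather*}
    v_{11}=\xi''G\ge-\Big(r+\frac{2\gamma\mu}r\Big)G,\qquad
    v_{12}=-\frac{\gamma\mu}r\,G',\\
    v_{22}=\frac{\xi'\cos r-\lambda^2(1-\mu)}{\sin r}\,G\ge\frac cr\,G,
  \end{gather*}
  where the last inequality holds if $\mu_0$ is small. Up to a positive factor, the
  left hand side of~\eqref{eqpde} for~$v$ is
  \[
    (1-v_2^2)\,v_{11}+2v_1v_2v_{12}+(1-v_1^2)\,v_{22}
    \ \ge\ \frac Gr\,\big((c-4\gamma)\mu-r^2\big)\ \ge\ 0 .
  \]
  So $v-u$ has no interior maximum. Since $v\le u$ on the boundary of the sector,
  $v\le u$ throughout. On the central ray this gives
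  \[
    0\le r-u\le2\mu r\qquad\text{and}\qquad u\ge r/2 .
  \]
  The function $r-u$ is nondecreasing there. By~\eqref{eqds} and the
  Cauchy--Schwarz inequality, the part $\rho/2\le r\le\rho$ of the ray has
  Euclidean length at most
  \[
    \frac4\rho\int_{\rho/2}^\rho\sqrt{2(1-u_r)}\;dr
    \le\frac4\rho\sqrt{\rho\,\big(\rho-u(\rho)\big)}\le4\sqrt{2\mu(\rho)} .
  \]
  The sum over $\rho=2^{-j}r_1$ is at most $C(\lambda)\sqrt{\mu_0}$.
\end{proof}

On an unduloid, $\omega$ vanishes along each girdle. This remains almost true deep
inside any chain, whatever its necksize.

\begin{lemma}\label{legirdle}
  For each $\epsilon>0$ there is an $N$ such that $\int|\omega|\le\epsilon$ along
  every girdle of depth at least~$N$, in every chain contained in an upper half.
\end{lemma}
\begin{proof}
  Consider a sequence of girdles whose depth tends to infinity and whose slit
  lengths tend to $d\in[0,\pi]$. Apply Lemma~\ref{lelimit}\ia\ if $d=0$, and
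  Lemma~\ref{lelimit}\ii\ otherwise. The limit of the height functions is invariant
  under reflection in the girdle. So $\int|\omega|\to0$ over the part of the girdle
  which remains when two end segments of a fixed length~$r_1$ are removed.

  Each end segment is the central ray of a sector $|\phi|<\pi$ in the slit sphere.
  Since the limit satisfies $u/r\to1$, we can fix $r_1$ so small that
  Lemma~\ref{leray}, with $\lambda=1/2$, applies for all large indices. As
  $|\omega|\le2\,ds$, the end segments contribute as little as we please.
\end{proof}

\subsection{Comparison of two surfaces}

Let $B\subset M^+$ be a compact disk bounded alternately by mirror arcs and by
arcs $c_1,\dots,c_q$ through the interior, which we call \emph{cuts}. Suppose that
$B$ is identified with such a disk in a second upper half~$M'^+$ by an orientation
preserving isometry of the spherical metrics, mirror arcs corresponding to mirror
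arcs. In polar coordinates we see that the identification is smooth up to these
arcs. By~\eqref{eqpde} there is a smooth function $w$ on~$B$ with
$dw=\omega'-\omega$. By~\eqref{eqphi},
\begin{equation}\label{eqw}
  \psi-\psi'=w+\text{const}\qquad\text{along each mirror arc.}
\end{equation}
The next lemma uses the monotonicity familiar from the theory of minimal
graphs~\cite{js,ck}.

\begin{lemma}\label{leosc}
  In this situation $\osc_Bw\le\sum_j\int_{c_j}|\omega'-\omega|$.
\end{lemma}
\begin{proof}
  Let $\zeta=u'-u$. The map $X\mapsto X/\sqrt{1-|X|^2}$ is strictly monotone, so
  \[
    *(d\zeta\wedge dw)=\langle\nabla u'-\nabla u,\;W'\nabla u'-W\nabla u\rangle>0
  \]
  at all interior points where $dw\ne0$. Thus $\zeta$ is strictly monotone along
  regular level curves of~$w$. Since $\zeta=0$ on the mirror arcs, such a curve can
  neither be closed nor have both endpoints on mirror arcs. By Sard's theorem,
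  almost every value of~$w$ is therefore taken on a cut. As $w(B)$ is an interval,
  the claim follows.
\end{proof}

The bound does not depend on the size of~$B$. This is why errors will not
accumulate along a long edge.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surfaces modeled on a fan}

\subsection{Decompositions}

A \emph{fan} of genus~$g$ is the planar graph with nodes $O,P_0,\dots,P_g$, with
edges $OP_j$ and $P_{j-1}P_j$, and with three half-lines attached at $O$, $P_0$
and~$P_g$ (Figure~\ref{fifan}). Its \emph{faces} are the $g$ triangles
$OP_{j-1}P_j$. A node where just two edges and a half-line meet is a
\emph{corner}, and every other node is a \emph{hub}. For $g=1$ all three nodes are
corners. For $g\ge2$ the corners are $P_0$ and~$P_g$.

\begin{figure}[ht]
  \small
  \unitlength=1mm
  \centerline{
  \begin{picture}(45,48)
    \qbezier(10,10)(20,10)(30,10)
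    \qbezier(10,10)(15,18.5)(20,27)
    \qbezier(30,10)(25,18.5)(20,27)
    \qbezier(10,10)(6,7.7)(2,5.4)
    \qbezier(30,10)(34,7.7)(38,5.4)
    \qbezier(20,27)(20,31.5)(20,36)
    \put(11,6){\makebox(0,0){$O$}}
    \put(29,6){\makebox(0,0){$P_0$}}
    \put(24,28){\makebox(0,0){$P_1$}}
  \end{picture}
  \hspace{10mm}
  \begin{picture}(62,48)
    \qbezier(8,6)(29,9)(50,12)
    \qbezier(8,6)(14,9)(20,12)
    \qbezier(8,6)(11,12)(14,18)
    \qbezier(8,6)(11,23)(14,40)
    \qbezier(50,12)(35,12)(20,12)
    \qbezier(20,12)(17,15)(14,18)
    \qbezier(14,18)(14,29)(14,40)
    \qbezier(8,6)(5,3.5)(2,1)
    \qbezier(50,12)(55,12.35)(60,12.7)
    \qbezier(14,40)(14.35,44)(14.7,48)
    \put(4,8){\makebox(0,0){$O$}}
    \put(50,16){\makebox(0,0){$P_0$}}
    \put(23,15){\makebox(0,0){$P_1$}}
    \put(18,21){\makebox(0,0){$P_2$}}
    \put(18,40){\makebox(0,0){$P_3$}}
  \end{picture}
  }
  \caption{\label{fifan} Fans of genus one and three.}
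\end{figure}

Let $m=(m_e)$ assign an integer $m_e\ge2$ to each edge~$e$. A \emph{decomposition
of type~$m$} of a triunduloid~$M$ identifies $M^+$ with a regular neighborhood of
the fan, in such a way that the following conditions hold.
\begin{itemize}
  \item Each edge $e$ is crossed by $m_e$ bridges, which bound a chain of $m_e-1$
    slit spheres. We denote their length by~$d_e$. If $O$ is a hub, one more bridge
    crosses its half-line. All these bridges are disjoint, and they leave one piece
    around each node.
  \item The piece at a hub is isometric to the complement in~$\sz$ of a strictly
    convex polygon of diameter less than~$1$.
  \item The piece at a corner, which contains an end, meets the closed mirror curve
    in an arc of angle less than~$2\pi$.
\end{itemize}
Each face corresponds to a closed mirror curve. At each node of the face, this
curve has an arc of some angle $a\in(0,2\pi)$ in the piece around the node. At a
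hub $a=\pi+\beta$, where $\beta$ is the exterior angle of the polygon. At a corner
with edges $e,e'$, the necksize $n$ of the end is the distance between two
developed vertices, so that
\begin{equation}\label{eqlaw}
  \cos n=\cos d_e\cos d_{e'}+\sin d_e\sin d_{e'}\cos a .
\end{equation}

We will recognize hubs by the following remark. Suppose a compact piece is a disk
bounded by mirror arcs and bridges. Suppose the bridges develop onto the boundary of
a strictly convex polygon, and that the angles of the mirror arcs are the outer
angles $\pi+\beta$ of this polygon. Gluing in the polygon gives a closed, simply
connected spherical surface without singularities. So the piece is the complement
of the polygon in~$\sz$.

\subsection{Kapouleas' existence result}

We quote the construction of~\cite{kap} (see also~\cite{bk}) in the case where the
graph is planar and the reflection in its plane is imposed.

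\begin{theorem}\label{thkap}
  Consider a finite planar graph of half-lines and of segments with even integer
  lengths~$2m_e$, having distinct directions at each node. Suppose it carries
  positive weights which balance at each node. Suppose also that it is flexible:
  all small changes of the lengths, and of the resultant forces at the nodes, are
  realized by a smooth family of nearby weighted graphs. Then for small $\tau>0$
  there is an almost embedded \cmc surface~$M_\tau$ modeled on the graph. It
  consists of a unit sphere at each node and of unduloid pieces along the segments
  and half-lines, with $m_e$ necks along the segment~$e$. The necksizes tend to zero
  with~$\tau$, and so does the deviation from this model, in scale invariant norms.
\end{theorem}

We call a fan with straight edges \emph{taut} if its faces are nondegenerate, its
angles at~$O$ have sum less than~$\pi$, and the two angles at each of
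$P_1,\dots,P_{g-1}$ have sum greater than~$\pi$. We are free to choose the
half-lines.

\begin{lemma}\label{leexist}
  For a taut fan with edge lengths $2m_e$, the surfaces $M_\tau\in\M_{g,3}$ exist,
  and for small~$\tau$ they have a decomposition of type~$m$. As $\tau\to0$, each
  $d_e$ tends to zero and each $a-\pi$ tends to the corresponding angle of the fan.
\end{lemma}
\begin{proof}
  Give $P_0P_1$, $OP_0$ and $OP_g$ any positive weights. The three edges at an
  inner node~$P_j$ do not lie in a half-plane. So balancing at
  $P_1,\dots,P_{g-1}$ successively determines positive weights for $OP_j$ and
  $P_jP_{j+1}$. At the other three nodes it determines the half-lines and their
  weights. The same steps produce any small resultants, and the side lengths of the
  triangles can be varied freely. Thus Theorem~\ref{thkap} applies.

  After rescaling, each neck converges to a catenoid, and $h$ converges to a flat
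  metric in which the waist semicircle is a geodesic between the two mirror curves.
  As in Lemma~\ref{lepersist}\ia, there is a short bridge at each neck. We compute
  the angles from~\eqref{eqphi}. Between consecutive necks of an edge the angle
  tends to $2\pi$, so Lemma~\ref{lebigon} gives one slit sphere. Where two
  directions of the graph enclose the angle $\beta<\pi$, the mirror arc between the
  two necks has Euclidean length close to~$\beta$ and turns by nearly $\beta-\pi$.
  So its angle tends to $\pi+\beta$.

  At a hub the bridges therefore develop onto a small closed polygon, with exterior
  angles in $(0,\pi)$ whose sum is close to $2\pi$. Such a polygon is strictly
  convex, and the remark above applies.
\end{proof}

\subsection{Continuity of decompositions}

\begin{lemma}\label{lecont}
  Let $M_l\to M$ in $\M_{g,3}$.\\
  \ia\ A decomposition of $M$ is the limit of decompositions of the~$M_l$ of the
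  same type.\\
  \ii\ If the $M_l$ have decompositions of type~$m$, then the lengths $d_e$ are
  bounded away from zero.\\
  \iii\ Suppose in addition that \eqref{eqacute} holds at each corner of each~$M_l$,
  with $d,d'$ the lengths $d_e$ of its two edges. Suppose also that the hub polygons
  have diameter at most~$\frac12$, and that their exterior angles stay in a compact
  subset of $(0,\pi)$. Then a subsequence of the decompositions converges to a
  decomposition of~$M$.
\end{lemma}
\begin{proof}
  \ia\ The bridges persist by Lemma~\ref{lepersist}, and all angles vary
  continuously. Lemma~\ref{lebigon} identifies the slit spheres, and the remark
  above identifies the hubs.

  \ii\ Each bridge across an edge has a foot on a closed mirror curve. By
  Lemma~\ref{lepersist}\ii, the rays from these curves stay in the interior for a
  definite length.

  \iii\ At a corner, \ii\ and \eqref{eqacute} show that $n$ exceeds $d_e$ and
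  $d_{e'}$ by a definite amount. Hence $d_e,d_{e'}$ stay away from~$\pi$. Also $n$
  stays away from $|d_e-d_{e'}|$, and by~\eqref{eqlaw} the angle $a$ stays away from
  $0$ and~$2\pi$. So, along a subsequence, the lengths of all bridges converge in
  $(0,\pi)$, and the hub polygons converge to strictly convex polygons.

  Let $\sigma_l$ be one of the bridges across an edge, with foot $x_l$ on a closed
  mirror curve. We may assume $x_l\to x$. We claim that no other bridge of~$M_l$ has
  its foot within a definite angle of~$x_l$. This is clear on a side of $\sigma_l$
  where there is a slit sphere or a hub, since there the nearby rays enter an open
  hemisphere which contains no vertex. In a corner piece, a further bridge starting
  from the closed mirror curve would end on one of the two other mirror curves. It
  would cut off a disk as in Lemma~\ref{lebigon} with angle less than $2\pi$, which
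  is impossible. As $a$ is bounded below, the claim follows.

  Let $d$ be the limit of the lengths of the~$\sigma_l$, and consider the ray of~$M$
  with foot~$x$. By Lemma~\ref{lepersist}\ii\ it is a bridge of length at most~$d$.
  By Lemma~\ref{lepersist}\ia\ it is a limit of bridges of the~$M_l$, and by the
  claim these are the~$\sigma_l$. Thus all bridges across edges converge.

  The same argument applies to the bridge across the half-line at a hub~$O$. Its
  feet are at bounded angle from feet already known to converge, it has the hub on
  one side, and by Lemma~\ref{lebigon} it has a chain on the other.

  The limit bridges have distinct feet and do not cross, so they are disjoint. The
  pieces between them are identified as in~\ia.
\end{proof}

To apply \iii\ we must control the corners and hubs. We do this when all $m_e$ are
large. In the rest of this section, $o(1)$ denotes a quantity which tends to zero
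as $\min m_e\to\infty$, uniformly over all surfaces with a decomposition of
type~$m$.

\subsection{The period problem}

Fix a face and its closed mirror curve. For each edge $e$ of the face choose a
girdle in the middle of its chain, and let $\theta_e$ be the value of~$\psi$ at the
foot of this girdle. If $e'$ follows~$e$ along the curve, the \emph{face
angle}~$\alpha$ at their common node is the Euclidean angle between
$-e^{i\theta_e}$ and~$e^{i\theta_{e'}}$.

\begin{lemma}\label{leface}
  For each face, $\sum_em_eT(d_e)\,e^{i\theta_e}=o(1)\max m_e$.
\end{lemma}
\begin{proof}
  Given $\epsilon$, take $N$ from Lemma~\ref{legirdle}. Compare the chain of~$e$,
  between two girdles of depth at least~$N$, with the unduloid of necksize~$d_e$.
  By Lemma~\ref{leosc} and~\eqref{eqw},
  \begin{equation}\label{eqedge}
    \osc(\psi-\psi')\le2\epsilon
  \end{equation}
  along this part of the mirror curve, where $\psi'$ belongs to the unduloid. At the
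  foot of a girdle, $\psi'$ is the direction of the axis.

  Since the mirror curve is closed, $\oint e^{i\psi}ds=0$. Trivially
  $\oint e^{i\psi}d\psi=0$, and so $\oint e^{i\psi}d\phi=0$ by~\eqref{eqphi}. For
  the same reason, the integral of $e^{i\psi'}d\phi$ over one period of the unduloid
  is $2T(d_e)$ times the axis direction. So each period covered by~\eqref{eqedge}
  contributes $2T(d_e)e^{i\theta_e}+O(\epsilon)$ to the integral. The rest of the
  curve has total angle $O(N)$.
\end{proof}

Suppose now that $\min m_e\to\infty$ along a sequence of decomposed surfaces, and
that $m_e/\max m_e\to\mu_e>0$. After passing to a subsequence, each face yields a
\emph{limit triangle}, possibly degenerate. Its side lengths are $\mu_eT(\lim d_e)$,
where $T(0)=2$, and its angles are the limits of the face angles.

\subsection{Corners}

\begin{lemma}\label{lecorner}
  Consider a corner with edges $e,e'$ and an end of necksize~$n$. There is a
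  triunduloid of genus zero with necksizes $d_e,d_{e'},n$ whose first two forces
  enclose the angle $\alpha+o(1)$, where $\alpha$ is the face angle at the corner.
\end{lemma}
\begin{proof}
  Attach to each of the two bridges of the corner piece a chain which is infinite in
  one direction. By Subsection~\ref{sscont} we obtain a spherical metric on a disk
  with three completion boundary points. Theorem~\ref{thgks} provides a
  triunduloid~$M'$ with this metric, and its necksizes are $d_e,d_{e'},n$.

  Compare $M$ and $M'$ on the disk bounded by the middle girdles of $e$ and~$e'$ and
  by a girdle far out on the end. All three girdles are deep in both surfaces. So
  $\osc w=o(1)$ by Lemmas~\ref{legirdle} and~\ref{leosc}. By~\eqref{eqw}, the mirror
  curves of $M$ and~$M'$ turn by the same amount between the feet of the two middle
  girdles, up to~$o(1)$.

  Now apply \eqref{eqedge} on an end of~$M'$. The tangent at the foot of the middle
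  girdle agrees up to $o(1)$ with the tangent at the foot of any more distant
  girdle. The latter tangents converge to the direction of the axis. The mirror
  curve comes in along one end and goes out along the other, and the claim follows.
\end{proof}

\subsection{Hubs}

\begin{lemma}\label{lehub}
  Given $\beta_0,\epsilon>0$, the following holds when $\delta$ is small and
  $\min m_e$ is large. If a hub polygon has diameter at most~$\delta$ and all its
  exterior angles are at least~$\beta_0$, then each face angle $\alpha$ at this hub
  differs from the corresponding exterior angle~$\beta$ by less than~$\epsilon$.
\end{lemma}
\begin{proof}
  Consider a sequence with $\delta\to0$ and $\min m_e\to\infty$. Let $p$ be the
  vertex of the face, let $e$ be the edge along which its mirror curve arrives at the
  hub, and let $pq$ be the corresponding side of the polygon. At $p$ and at~$q$ take
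  the ray which bisects the outer angle of the polygon. Both rays enter the
  hemisphere beyond the side~$pq$. Follow them for a small fixed length~$r_1$, and
  join their tips in this hemisphere by an arc close to the circle $r=r_1$. This
  defines a cut.

  The disk between this cut and the middle girdle of~$e$ consists of slit spheres
  and parts of slit spheres. So it can be compared with the unduloid of
  necksize~$d_e$. On the joining arc, both height functions converge to
  $2\sin(r/2)$ by Lemma~\ref{lelimit}\ia, and so $\int|\omega'-\omega|\to0$ there.
  In both surfaces each of the two rays is central in a sector with
  $|\phi|<(\pi+\beta_0)/2$. By Lemma~\ref{leray} the rays have small Euclidean
  length if $r_1$ is chosen small. Lemma~\ref{legirdle} applies to the girdle. Thus
  $\osc w\to0$ by Lemma~\ref{leosc}.

  Let $x$ be the foot of the ray at~$p$. On the unduloid, the corresponding point
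  precedes the foot of a girdle by the angle $(\pi-\beta)/2$. Away from its necks
  the unduloid converges smoothly to the unit sphere, where $d\psi=d\phi$. So
  \eqref{eqw} shows that
  \[
    \psi(x)-\theta_e+\tfrac12(\pi-\beta)\to0 .
  \]
  The same argument for the departing edge~$e'$ gives
  $\psi(x)-\theta_{e'}-\frac12(\pi-\beta)\to0$. Hence
  $\theta_e-\theta_{e'}-(\pi-\beta)\to0$, which means $\alpha-\beta\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Triunduloids of genus one}

Here the fan is a triangle. We consider the triples $m=(m_1,m_2,m_3)$ with
\begin{equation}\label{eqcone}
  m_i^2+m_j^2\ge\tfrac{15}8\,m_k^2\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}
This holds, for instance, if the $m_i$ differ by at most three percent. Let
$\cS_m\subset\M_{1,3}$ be the set of surfaces which have a decomposition of
type~$m$.

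\begin{lemma}\label{leacute}
  If $m$ satisfies \eqref{eqcone} and is large enough, then \eqref{eqacute} holds at
  all three corners of every decomposition of type~$m$.
\end{lemma}
\begin{proof}
  Otherwise take a sequence of counterexamples with $m\to\infty$. By~\eqref{eqcone}
  the ratios $m_i/m_j$ are bounded, so we obtain a limit triangle with sides
  $\mu_iT(d_i)$. By Lemmas~\ref{lecorner} and~\ref{leangle} one of its angles is at
  least $\pi/2$, say the one opposite the third side. Then
  \[
    \mu_3^2\,T(d_3)^2\ge\mu_1^2\,T(d_1)^2+\mu_2^2\,T(d_2)^2
    \ge4(\mu_1^2+\mu_2^2)\ge\tfrac{15}2\,\mu_3^2 .
  \]
  One of the two angles adjacent to the third side is at most $\pi/4$. By
  Lemma~\ref{lecorner} and~\eqref{eqcos} we have $1-d_3/\pi\ge1/\sqrt2$. But then
  \eqref{eqT} gives $T(d_3)^2\le\frac34\pi^2<\frac{15}2$.
\end{proof}

\begin{theorem}\label{thone}
  The space $\M_{1,3}$ has infinitely many connected components. More precisely,
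  let $m$ be a sufficiently large triple satisfying~\eqref{eqcone}, and put
  $|m|=m_1+m_2+m_3$. Consider the component which contains a Kapouleas surface for
  the triangle with sides $2m_1,2m_2,2m_3$ and with small necks. Every surface in
  this component has a closed mirror curve, and its Euclidean length lies between
  $\pi(|m|-4)$ and $\pi(|m|-1)$.
\end{theorem}
\begin{proof}
  The set $\cS_m$ contains the Kapouleas surfaces by Lemma~\ref{leexist}. It is open
  by Lemma~\ref{lecont}\ia, and it is closed by Lemmas~\ref{leacute}
  and~\ref{lecont}\iii. So it contains the entire component.

  On the Kapouleas surface the closed mirror curve has $\oint d\psi=-2\pi$, and by
  continuity this holds throughout the component. If $\Lambda$ is the Euclidean
  length of the curve, \eqref{eqphi} gives
  \[
    2\Lambda+2\pi=\oint d\phi=2\pi(|m|-3)+a_1+a_2+a_3,\qquad 0<a_i<2\pi .
  \]
  This proves the bounds. Triples whose sums differ by at least~$3$ therefore give
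  different components.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Triunduloids of higher genus}

\subsection{A fan with two spikes}

Fix $g\ge2$. For a large number~$L$ consider the fan with nodes $O=(0,0)$ and
\[
  P_j=(1/j,\,j)\ \ (1\le j\le g-1),\qquad
  P_0=P_1+(L,0),\qquad P_g=P_{g-1}+(0,L).
\]
It is taut. Let $\ell_e$ be its edge lengths. As $L\to\infty$, the angles at the
two corners are $O(1/L)$. Each of the other angles of the faces converges to a limit
$\beta^\infty\in(0,\pi)$. The limits at~$O$ have sum $\pi/2$, and the two limits at
an inner node~$P_j$ have sum greater than~$\pi$.

These facts survive when the edges are stretched slightly. Put $\delta=L^{-3/2}$,
and multiply each $\ell_e$ by a factor $T(d_e)/2$ with $0\le d_e\le\delta$.
By~\eqref{eqT} each length changes by $O(L^{-1/2}\log L)$. The laws of cosines and
sines then show, uniformly in the~$d_e$:
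\begin{equation}\label{eqstretch}
  \parbox{0.8\textwidth}{the triangles with the stretched sides have angles $O(1/L)$
  at the corners, and their other angles tend to the $\beta^\infty$ as
  $L\to\infty$.}
\end{equation}

Given a small $\eta>0$ and an integer~$l$, put $m_e=\lfloor l\,\ell_e\rfloor$. We
call a decomposition of this type \emph{admissible} if
\begin{equation}\label{eqadm}
  d_e<\delta\qquad\text{and}\qquad|\beta-\beta^\infty|<\eta
\end{equation}
for all edges, and for all exterior angles $\beta$ of hub polygons which correspond
to faces.

In an admissible decomposition the hub polygons have diameter $O(\delta)$. The
exterior angles of each polygon add up to $2\pi$ minus its area. So we can fix
$\eta$ and $\beta_0>0$ such that the following holds for all large~$L$. The polygon
at an inner node~$P_j$ is a triangle whose three exterior angles lie in
$[\beta_0,\pi-\beta_0]$. For the polygon at~$O$, the exterior angles which
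correspond to faces lie in this interval and have sum less than $2\pi/3$. Its two
remaining exterior angles are less than~$\pi$, and hence both are greater
than~$\beta_0$.

\begin{lemma}\label{leimprove}
  If $L$ is large, and $l$ is large depending on~$L$, then every admissible
  decomposition satisfies
  \[
    d_e\le\delta/2\qquad\text{and}\qquad|\beta-\beta^\infty|\le\eta/2,
  \]
  and \eqref{eqacute} holds at both corners.
\end{lemma}
\begin{proof}
  Constants in this proof do not depend on~$L$. Fix $L$ large, and consider any
  sequence of admissible decompositions with $l\to\infty$. Up to a common scale,
  the limit triangles have sides $\ell_eT(d_e)/2$ with $d_e\le\delta$. So
  \eqref{eqstretch} applies to them. Therefore, for all large~$l$, the face angles at
  the hubs are within $\eta/4$ of the $\beta^\infty$, and the face angles at the
  corners are at most $C/L$.

  Lemma~\ref{lehub} with $\epsilon=\eta/4$ now gives
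  $|\beta-\beta^\infty|\le\eta/2$. At the corners, Lemmas~\ref{lecorner}
  and~\ref{leangle} give \eqref{eqacute}. They also give $d_e\le C'/L^2$ for the
  edges which meet a corner.

  At each inner node~$P_j$ the three lengths $d_e$ are the sides of a small triangle
  whose angles are bounded below. Their ratios are therefore bounded. Passing from
  $P_1$ to $P_{g-1}$, we obtain $d_e\le C''/L^2$ for all edges. This is less than
  $\delta/2$ when $L$ is large.
\end{proof}

\subsection{The components}

\begin{theorem}\label{thfan}
  For each $g\ge2$ the space $\M_{g,3}$ has infinitely many connected components.
  More precisely, let $L$ and~$l$ be as in Lemma~\ref{leimprove}, both sufficiently
  large. Consider the component which contains a Kapouleas surface for the fan with
  edge lengths $2m_e$ and with small necks. Every surface in this component has one
  closed mirror curve for each face. If $\sigma$ is the sum of the three numbers
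  $m_e$ around the face, the Euclidean length of this curve lies between
  $\pi(\sigma-4)$ and $\pi(\sigma-1)$.
\end{theorem}
\begin{proof}
  Let $\cS_l\subset\M_{g,3}$ be the set of surfaces with an admissible
  decomposition. For large~$l$, the fan with edge lengths $2m_e$ is nearly similar to
  the one above. So it is taut, and by Lemma~\ref{leexist} its Kapouleas surfaces
  belong to~$\cS_l$. The conditions \eqref{eqadm} are open, and so $\cS_l$ is open
  by Lemma~\ref{lecont}\ia.

  Suppose a sequence in $\cS_l$ converges to $M\in\M_{g,3}$. By
  Lemma~\ref{lecont}\ii\ the lengths $d_e$ are bounded below. In the polygon at~$O$,
  the sides belonging to edges then form a convex path with sides bounded below and
  with turning angles at least~$\beta_0$, of sum less than $2\pi/3$. Hence the two
  remaining exterior angles stay away from~$\pi$. Together with
  Lemma~\ref{leimprove}, this verifies the hypotheses of Lemma~\ref{lecont}\iii. So
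  $M$ has a limit decomposition, and Lemma~\ref{leimprove} shows that it is
  admissible. Thus $\cS_l$ is closed.

  It follows that $\cS_l$ contains the component of the Kapouleas surface. The
  lengths of the closed mirror curves are computed as in Theorem~\ref{thone}. They are
  bounded on each of these components and tend to infinity with~$l$. So infinitely
  many different components occur.
\end{proof}

Combining the two theorems with the classification in genus zero~\cite{gks1}, we
obtain:

\begin{corollary}
  The moduli space $\M_{g,3}$ is connected for $g=0$, and it has infinitely many
  connected components for every $g\ge1$.
\end{corollary}

\subsection{The geometry of the components}

The two arguments confine the surfaces in different ways. In higher genus the spikes
force all necks to stay small. In genus one there is no such smallness assumption,
and the confinement rests on the inequality $\frac34\pi^2<\frac{15}2$, which holds
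with little room to spare.

In both cases the bubbles are trapped only along the edges. Nothing in the
definition of a decomposition restricts the chain on the end at a corner, so the
creation of bubbles on an end described in~\cite{gk} is not excluded.

Our statements are about the full space of almost embedded surfaces. The Kapouleas
surfaces with spikes have self-intersections, and we have not determined which of
the components contain embedded surfaces. Nor have we determined the topology of a
single component.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{GKKRS}

\bibitem[BS]{bs} R.~Bartnik and L.~Simon, \emph{Spacelike hypersurfaces with
prescribed boundary values and mean curvature}, Comm. Math. Phys. \textbf{87}
(1982), 131--152.

\bibitem[BK]{bk} C.~Breiner and N.~Kapouleas, \emph{Embedded constant mean
curvature surfaces in Euclidean three-space}, Math. Ann. \textbf{360} (2014),
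1041--1108.

\bibitem[CK]{ck} P.~Collin and R.~Krust, \emph{Le probl\`eme de Dirichlet pour
l'\'equation des surfaces minimales sur des domaines non born\'es}, Bull. Soc. Math.
France \textbf{119} (1991), 443--462.

\bibitem[GT]{gt} D.~Gilbarg and N.~Trudinger, \emph{Elliptic partial differential
equations of second order}, 2nd ed., Springer, 1983.

\bibitem[GKKRS]{gkkrs} K.~Gro\ss e-Brauckmann, N.~Korevaar, R.~Kusner, J.~Ratzkin
and J.~Sullivan, \emph{Coplanar $k$-unduloids are nondegenerate}, Int. Math. Res.
Not. (2009), 3391--3416; arXiv:0712.1865.

\bibitem[GK]{gk} K.~Gro\ss e-Brauckmann and R.~Kusner, \emph{Moduli spaces of
embedded constant mean curvature surfaces with few ends and special symmetry}, arXiv
preprint, October 1996.

\bibitem[GKS1]{gks1} K.~Gro\ss e-Brauckmann, R.~Kusner and J.~Sullivan,
\emph{Triunduloids: embedded constant mean curvature surfaces with three ends and
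genus zero}, J. Reine Angew. Math. \textbf{564} (2003), 35--61.

\bibitem[GKS2]{gks2} K.~Gro\ss e-Brauckmann, R.~Kusner and J.~Sullivan,
\emph{Coplanar constant mean curvature surfaces}, Comm. Anal. Geom. \textbf{15}
(2007), 985--1023.

\bibitem[JS]{js} H.~Jenkins and J.~Serrin, \emph{Variational problems of minimal
surface type II}, Arch. Rational Mech. Anal. \textbf{21} (1966), 321--342.

\bibitem[Kap]{kap} N.~Kapouleas, \emph{Complete constant mean curvature surfaces in
Euclidean three-space}, Ann. of Math. \textbf{131} (1990), 239--330.

\bibitem[KKS]{kks} N.~Korevaar, R.~Kusner and B.~Solomon, \emph{The structure of
complete embedded surfaces with constant mean curvature}, J. Differential Geom.
\textbf{30} (1989), 465--503.

\bibitem[Kus]{kus} R.~Kusner, \emph{Conformal structures and necksizes of embedded
constant mean curvature surfaces}, in: Global theory of minimal surfaces, Clay Math.
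Proc. \textbf{2}, Amer. Math. Soc., 2005; arXiv:math/0207160.

\bibitem[KMP]{kmp} R.~Kusner, R.~Mazzeo and D.~Pollack, \emph{The moduli space of
complete embedded constant mean curvature surfaces}, Geom. Funct. Anal. \textbf{6}
(1996), 120--137.

\bibitem[Law]{law} H.~B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of
Math. \textbf{92} (1970), 335--374.

\bibitem[Lee]{lee} H.~Lee, \emph{Extensions of the duality between minimal surfaces
and maximal surfaces}, Geom. Dedicata \textbf{151} (2011), 373--386.

\bibitem[MPP]{mpp} R.~Mazzeo, F.~Pacard and D.~Pollack, \emph{The conformal theory
of Alexandrov embedded constant mean curvature surfaces in $\R^3$}, in: Global
theory of minimal surfaces, Clay Math. Proc. \textbf{2}, Amer. Math. Soc., 2005.

\bibitem[Ser]{ser} J.~Serrin, \emph{On surfaces of constant mean curvature which
span a given space curve}, Math. Z. \textbf{112} (1969), 77--88.

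\end{thebibliography}

\end{document}
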